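\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\id}{{\rm id}}
\newcommand{\even}{{\rm ev}}

\begin{document}

\title[A symplectic Barth--Lefschetz theorem]
{A Barth--Lefschetz Theorem for Monotone Symplectic Manifolds with
Semisimple Quantum Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed monotone symplectic $2n$-manifold with minimal
Chern number $N$ and semisimple quantum cohomology has the rational
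cohomology of $\CP^n$ in degrees less than $2N-n$. We deduce that either
$N\geq n$ or $N\leq(3n+2)/4$. Both bounds are attained. For
$2(n+1)/3\leq N<n$ only two patterns of Betti numbers are possible: that of
$\Gr(2,5)$ and the spinor tenfold, and that of the Severi varieties. If
semisimplicity is replaced by invertibility of $c_1$, then
$N\geq 3(n+1)/4$ forces the even cohomology ring to be that of a projective
bundle. We apply these results to subcritical polarizations.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Lefschetz, Barth \cite{Barth} and Larsen \cite{Larsen},
a projective manifold of small codimension has the cohomology of projective
space in low degrees. Hartshorne's conjecture \cite{Hartshorne} and the
work of Zak \cite{Zak} and Ein \cite{Ein} concern the edge of this range.
The same few varieties keep appearing there: the Grassmannian $\Gr(2,5)$,
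the spinor tenfold $S_{10}$, and the Severi varieties. For Fano manifolds,
large index takes the place of small codimension. Index $n+1$ and $n$
characterize $\CP^n$ and the quadric \cite{KO}, and index greater than
$n/2+1$ forces $b_2=1$ \cite{Wisniewski}.

This circle of ideas meets symplectic topology in the \emph{subcritical
polarizations} of Biran and Cieliebak \cite{BC}. These are K\"ahler
manifolds with a smooth ample divisor whose complement is subcritical
Stein. When $c_1$ vanishes on the complement, He \cite{He} showed that
the divisor is primitive and that a two point Gromov--Witten invariant
is non-zero, so the manifold is uniruled. See \cite{GSZ} for a later proof
of primitivity. Biran and Jerby \cite{BJ} showed that projective manifolds
with small dual are subcritically polarized. For $b_2=1$ they also proved
that the hyperplane class is invertible in the quantum cohomology of a
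hyperplane section. Fedorov \cite{Fedorov} recently combined this with the
Barth--Larsen theorem to bound the dual defect.

In that argument the Barth--Larsen theorem is imported from projective
geometry. No such input is available for a general monotone symplectic
manifold, which need not be K\"ahler \cite{FP}. We show that a theorem of
this type, together with the classical borderline examples, can be read off
from the associativity of the quantum product.

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of
dimension $2n>0$ which is \emph{monotone}: $\omega$ is a positive multiple
of $c_1$ on $\pi_2(M)$, and $c_1(\pi_2(M))=N\Z$ with $N\geq 1$. We say that
$M$ has \emph{semisimple quantum cohomology} if $H^{\even}(M;\C)$, with the
small quantum product at $q=1$, is a product of copies of $\C$.

\begin{thm}\label{barth}
Suppose $M$ has semisimple quantum cohomology. Then in all degrees $j<2N-n$,
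$$H^j(M;\Q)\cong H^j(\CP^n;\Q),$$
and for even $j$ this group is spanned by $c_1^{j/2}$. In particular
$b_2(M)=1$ if $N>n/2+1$.
\end{thm}

The conclusion fails in degree $2N-n$ for $\CP^m\times\CP^m$, even
dimensional quadrics, every $\Gr(2,m)$ with $m\geq4$, the spinor tenfold,
and the complex Cayley plane. Next, there is a gap in the possible values
of $N$.

\begin{thm}\label{gap}
If $M$ has semisimple quantum cohomology, then
$$N=n+1,\qquad N=n,\qquad\text{or}\qquad N\leq\frac{3n+2}{4}.$$
\end{thm}

Equality holds in the last case for $\Gr(2,5)$ and $S_{10}$. We can
continue down to the ratio $2/3$ familiar from Hartshorne's conjecture.

\begin{thm}\label{hartshorne}
Suppose $M$ has semisimple quantum cohomology and $N\geq 2(n+1)/3$. Put
$a=n+1-N$. Then $M$ has no odd rational cohomology, and one of the
following holds.
\begin{enumerate}
\item $a\in\{0,1\}$, and $b_j(M)=b_j(\CP^n)$ for $j\neq n$. If $a=0$
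this also holds for $j=n$.
\item $a\geq2$, $N\leq 3a-1$, $c_1$ is invertible in quantum cohomology,
and $M$ has the Betti numbers of $S^{2a}\times\CP^{N-1}$.
\item $(n,N)=(4e,3e)$ with $e\geq2$, $c_1$ is not invertible, and
$b_{2j}(M)=1+\lfloor j/e\rfloor$ for $0\leq j\leq 2e$.
\end{enumerate}
\end{thm}

Case (2) occurs for $\Gr(2,5)$ and $S_{10}$, with $a=2,3$. Case (3)
occurs for the Severi varieties $\Gr(2,6)$ and the Cayley plane, with
$e=2,4$.

When $c_1$ is invertible, the method needs no semisimplicity. The next
result is a cohomological counterpart of Ein's theorem \cite{Ein} that
an $n$-fold of dual defect at least $n/2$ is a scroll.

\begin{thm}\label{scroll}
Suppose $2N\geq n+3$ and $c_1$ is invertible in quantum cohomology. Assume
that $N\geq 3(n+1)/4$, or that the ring $H^{\even}(M;\C)$ is generated in
degrees less than $2N-n$. Put $h=c_1/N$ and $a=n+1-N$. Then
$H^{\even}(M;\C)$ has a graded subring $B\cong H^{\even}(M;\C)/(h)$ such
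that
$$H^{\even}(M;\C)\cong B[h]\big/\big(h^N+b_1h^{N-1}+\dots+b_ah^{N-a}\big),
\qquad b_i\in B^{2i}.$$
The quantum product of two elements of $B$, corrected by classes which
vanish at $q=0$, makes $B[h]$ isomorphic to the even quantum cohomology over
$\C[q]$. Under this isomorphism $q$ is a non-zero multiple of the displayed
polynomial.
\end{thm}

Combining these results with He's invariant gives the following.

\begin{thm}\label{polarization}
Let $(M,\Sigma)$ be a subcritical polarization of complex dimension
$n\geq3$, and suppose that $W=M\setminus\Sigma$ has $c_1(W)=0$. Let $D$ be
the largest degree in which $H^*(W;\Q)$ is non-zero.
\begin{enumerate}
\item If $H^{\even}(W;\C)$ is generated in degrees at most $n-D+1$, for
instance if $2D\leq n+1$, then $H^{\even}(M;\C)$ has the form of the
cohomology ring of a $\CP^{\,n-D/2}$-bundle over $W$.
\item If $M$ has semisimple quantum cohomology, then $H^j(W;\Q)=0$ for
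$0<j\leq n-D+1$. Moreover either $(M,\Sigma)=(\CP^n,\CP^{n-1})$ or
$2D\geq n+2$. In the second case, if $3D\leq 2(n+1)$, then $W$ has the
rational cohomology of $S^D$.
\end{enumerate}
\end{thm}

\begin{rmk}
These statements are cohomological, and they stop short of a classification
of subcritical polarizations. We do not know whether case (2) of Theorem
\ref{hartshorne} occurs with $a\geq4$, or case (3) with $e\neq2,4$. Nor do
we know whether Theorem \ref{barth} holds when only the big quantum
cohomology is generically semisimple. Theorems \ref{barth}--\ref{scroll}
use nothing beyond the genus-$0$ Gromov--Witten theory of monotone
manifolds. Symplectic field theory enters only in Theorem
\ref{polarization}, through \cite{He}.
\end{rmk}

Here is the idea. Pairs of points joined by a sphere of minimal area form
a cycle $m$ in $M\times M$. Modulo the generalized kernel of $c_1$, this
cycle becomes a family of operators depending on two variables, one for
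each copy of $c_1$. The family is the identity on the diagonal, and we call
its first derivative there $E$. The spectrum of $E$ detects the unit, while
associativity makes $E$ preserve the eigenspaces of any class of low
degree. So such a class has only one eigenvalue.

Section 2 recalls the correlators and derives two consequences of
associativity. In Section 3 we construct $E$ and prove Theorems
\ref{barth}--\ref{hartshorne}, assuming Proposition \ref{tech}. Theorems
\ref{scroll} and \ref{polarization} are proved in Section 4, and
Proposition \ref{tech} in Section 5. Section 6 contains the examples.

\section{Correlators and Quantum Cohomology}

Write $\HH^j=H^{2j}(M;\C)$ and $\HH=\bigoplus_j\HH^j$, and put $|x|=j$ for
$x\in\HH^j$. Juxtaposition of classes denotes the cup product. We use the
notation
$$(x,y)=\int_Mxy,\qquad h=\frac{c_1}{N},\qquad a=n+1-N.$$
The \emph{grading operator} $\mu$ acts on $\HH^j$ by $j-n/2$. It is
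skew-adjoint for $(\ ,\ )$.

Let $\langle x_1,\dots,x_k\rangle_d$ be the sum of the genus-$0$
Gromov--Witten invariants, with freely moving marked points, over all
classes of Chern number $dN$. Define self-adjoint operators on $\HH$ by
$$(C_x^dz,w)=\langle x,z,w\rangle_d,\qquad
(C_{x,y}^dz,w)=\langle x,y,z,w\rangle_d.$$
We need the following standard properties, for which see \cite{RT} and
\cite[Chapters 7 and 11]{MS}.
\begin{itemize}
\item $C_x^d$ has degree $|x|-dN$, and $C^d_{x,y}$ has degree
$|x|+|y|-1-dN$.
\item $C_x^0$ is the cup product with $x$, and $C^0_{x,y}=0$.
\item The divisor axiom: $C^d_{x,h}=d\,C_x^d$.
\item Associativity of the big quantum product, to orders $0$ and $1$ at the
origin: for every $d$,
\begin{gather}
\sum_{d'+d''=d}[C_x^{d'},C_y^{d''}]=0,\label{wdvv0}\\
\sum_{d'+d''=d}\Big([C_{x,y}^{d'},C_z^{d''}]+[C_y^{d'},C_{x,z}^{d''}]\Big)=0.
\label{wdvv1}
\end{gather}
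\end{itemize}
Put $C_x=\sum_dC_x^d$ and $C_{x,y}=\sum_dC^d_{x,y}$. The quantum product at
$q=1$ is $x*y=C_xy$. It is graded by $\Z/N$, and $\int_Mx*y=(x,y)$. A
quantum product of homogeneous classes of total degree $\delta$ is their cup
product plus terms of degrees $\delta-N,\delta-2N,\dots$.

Taking $z=h$ in \eqref{wdvv1} gives
\begin{equation}\label{wdvvh}
\sum_{d'+d''=d}[C_{x,y}^{d'},C_h^{d''}]
=\sum_{d'+d''=d}d'\,[C_x^{d'},C_y^{d''}].
\end{equation}
We use this twice: for $d=1$, and summed over all $d$.

Identify a tensor $\sum t_\alpha\otimes t^\alpha\in\HH\otimes\HH$ with the
operator $z\mapsto\sum t_\alpha(t^\alpha,z)$. Self-adjoint operators
correspond to symmetric tensors. The commutator with $C_x^0$ corresponds to
multiplication by
$$\delta_x=x\otimes1-1\otimes x.$$
Put $A=C^1_h$. Let $m=\sum_\alpha m_\alpha\otimes m^\alpha$ be the tensor of
$A$, written with homogeneous factors, and let $m_{x,y}$ be the tensor of
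$C^1_{x,y}$. Both are symmetric. Their total degrees are $a$ and
$a+|x|+|y|-2$. Geometrically, $m$ is the class of the evaluation map from
the space of minimal spheres with two marked points.

\begin{lem}\label{lines}
For all $x,y\in\HH$ we have $\delta_x\delta_y\,m=\delta_h^2\,m_{x,y}$.
\end{lem}
\begin{proof}
Write $x$ for $C^0_x$. For $d=1$, equations \eqref{wdvv0} and \eqref{wdvvh}
say that $[C^1_x,h]=[A,x]$ and $[C^1_{x,y},h]=[C^1_x,y]$. Cup products
commute, so
\[[[A,x],y]=[[C^1_x,h],y]=[[C^1_x,y],h]=[[C^1_{x,y},h],h].\qedhere\]
\end{proof}

Let $Z\subset\HH$ be the generalized kernel of $C_h$. It is a direct factor
of the algebra $(\HH,*)$. Let $e_0$ be its unit and put $e_1=1-e_0$. For an
$N$-th root of unity $\zeta$, multiplying $\HH^j$ by $\zeta^j$ is an
automorphism of $(\HH,*)$ which preserves $Z$. Hence $Z$ is
$\Z/N$-graded, and $e_0$ has degree $0$ modulo $N$. Consider the condition

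\medskip
\noindent{\bf (S)}\quad the algebra $Z$ is semisimple or zero.
\medskip

It holds if $M$ has semisimple quantum cohomology, and also if $c_1$ is
invertible. Under (S) we have $h*Z=0$. Since $h\neq0$, it follows that
$e_1\neq0$. If $N>n+1$ then $C_h=C_h^0$ is nilpotent, so (S) implies
$a\geq0$. If $a=0$ then $e_0\in\HH^0$, so $e_0=0$.

The first assertion of the next lemma is the known vanishing of Dubrovin's
matrix $V$ \cite{Dubrovin} between coalescing eigenvalues; see \cite{CDG}.

\begin{lem}\label{zero}
Assume {\rm(S)}. Then $e_0*\mu(z)=0$ for all $z\in Z$. Consequently:
\begin{enumerate}
\item $Z\cap\HH^j=0$ unless $j=n/2$;
\item if $z=z'+z''\in Z$ with $z'\in\HH^j$ and $z''\in\HH^{j+N}$, then
$$e_0*z'=\alpha_jz,\qquad\text{where}\quad\alpha_j=1-\frac{n/2-j}{N}.$$
\end{enumerate}
\end{lem}
\begin{proof}
For homogeneous $x$ we have $N\sum_dd\,C^d_x=|x|C_x-[\mu,C_x]$. Summing
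\eqref{wdvvh} over $d$ therefore gives
$$[[\mu,C_x],C_y]=-N[C_{x,y},C_h].$$
By bilinearity this holds for all $x$ and $y$. Let $\epsilon_i$ be the
primitive idempotents of $Z$, and put $P_i=C_{\epsilon_i}$. These are
self-adjoint projections of rank one, killed by $C_h$ on either side. For
$i\neq j$ we get
$$P_i\mu P_j=P_i[[\mu,P_i],P_i]P_j=0.$$
Also $P_i\mu P_i=0$, because $\mu$ is skew-adjoint and $P_i$ has rank one.
This proves the first assertion. For (1), apply it to $\mu(z)=(j-n/2)z$.
For (2), apply it to $\mu(z)=(j+N-n/2)z-Nz'$.
\end{proof}

We also need the following observation of Hertling, Manin and Teleman
\cite{HMT}.

\begin{lem}\label{odd}
If $M$ has semisimple quantum cohomology, then $H^{\rm odd}(M;\C)=0$.
\end{lem}
\begin{proof}
Given an odd class $x\neq0$, choose an odd class $y$ with $\int_Mxy\neq0$.
Then $x*y$ is a non-zero element of $\HH$ whose square is zero.
\end{proof}

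\section{The Exponents of a Monotone Manifold}

In the construction of this section we assume (S) and $2N\geq n+3$. The
inequality can be written as
\begin{equation}\label{range}
N\geq a+2,\qquad\text{or equivalently}\qquad n\geq 2a+1.
\end{equation}
For degree reasons $C_h^d=0$ when $d\geq2$. Thus $h*x=hx+Ax$, and $A$ takes
values in degrees at most $a$.

The class $h$ is invertible in the algebra $e_1*\HH$. Let $V$ be the part of
this algebra of degree $0$ modulo $N$. We write its product by
juxtaposition, and its unit $e_1$ as $1$. For homogeneous $x\in\HH$ put
$$\pi(x)=e_1*x*h^{*(-|x|)}\in V,$$
and extend $\pi$ linearly. Put $u=e_1*h^{*(-N)}$, a unit of $V$. Then
$\pi(1)=\pi(h)=1$, and
\begin{equation}\label{step}
\pi(x)=\pi(hx)+u\,\pi(Ax).
\end{equation}
For $0\leq j<N$ put $F_j=\pi(\HH^j)$, and put $F_{-1}=0$. Since $A$ vanishes
in degrees less than $N-1$, equation \eqref{step} shows that
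$$\C\cdot1=F_0\subset F_1\subset\dots\subset F_{N-1}.$$
The kernel of $\pi$ on $\HH^j$ is $Z\cap\HH^j$. Finally, define a linear
form on $V$ by
$$\theta(v)=\int_Mv*h^{*(a-1)}.$$

\begin{lem}\label{casimir}
We have $V=F_a$. Moreover, for all $v\in V$,
\begin{equation}\label{cas}
v=\sum_\alpha\pi(m_\alpha)\,\theta\big(\pi(m^\alpha)v\big).
\end{equation}
In particular the symmetric form $\theta(vw)$ is non-degenerate.
\end{lem}
\begin{proof}
The class $h$ is nilpotent for the cup product. Iterating \eqref{step}
therefore gives
\begin{equation}\label{iterate}
u^{-1}\pi(x)=\sum_{i\geq0}\pi(A(h^ix))\in F_a.
\end{equation}
So $\pi(\HH)$ is stable under $u^{-1}$. By definition $V$ is spanned by
elements $u^{-l}\pi(x)$ with $l\geq0$. Hence $V=\pi(\HH)$, and then
$V=u^{-1}V=F_a$.

Let $x$ and $y$ be homogeneous of degree at most $a$. Put
$i=n-|x|-|y|$, so that $i\geq1$ by \eqref{range}. Since $h*e_0=0$,
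$$\theta\big(u^{-1}\pi(x)\pi(y)\big)=\int_Me_1*x*y*h^{*i}
=\int_Mx*y*h^{*i}=\int_Mxyh^i.$$
Now $A(h^ix)=\sum_\alpha m_\alpha(m^\alpha,h^ix)$, and for each $\alpha$
only $i=n-|x|-|m^\alpha|$ contributes. So \eqref{iterate} is exactly
\eqref{cas} for $v=u^{-1}\pi(x)$. These elements span $V$.
\end{proof}

We now split the identity \eqref{cas} according to the degree of the first
factor.

\begin{defn}
For $0\leq j\leq a$ define $M_j\colon V\to F_j$ by
$$M_jv=\sum_{|m_\alpha|=j}\pi(m_\alpha)\,\theta\big(\pi(m^\alpha)v\big),$$
and put $M_{a+1}=0$. The \emph{exponent operator} of $M$ is
$$E=\sum_{j=0}^a j\,M_j.$$
\end{defn}

By Lemma \ref{casimir}, $\sum_jM_j=\id$. Since $m$ is symmetric, the adjoint
of $M_j$ with respect to $\theta$ is $M_{a-j}$. Therefore
\begin{equation}\label{dual}
E+E^*=a,
\end{equation}
and the spectrum of $E$, with multiplicities, is symmetric about $a/2$.

For $0\leq i<a$ and $x\in\HH^i$, the class $e_0*x$ has components only in
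degrees $i$ and $i+N$. Denote the first of them by $p(x)\in\HH^i$. By
\eqref{range}, the number $\alpha_i$ of Lemma \ref{zero} satisfies
$0<\alpha_i<1$.

\begin{prop}\label{spectrum}
The operator $E$ preserves each $F_i$, $0\leq i\leq a$. On $F_a/F_{a-1}$ it
is multiplication by $a$. For $i<a$ and $x\in\HH^i$,
$$E\pi(x)\equiv i\,\pi(x)+\pi(p(x))\pmod{F_{i-1}},$$
and the eigenvalues of $E$ on $F_i/F_{i-1}$ belong to $\{i,\ i+\alpha_i\}$.
In particular, $F_0$ is the sum of the generalized eigenspaces of $E$ with
eigenvalues in $[0,1)$.
\end{prop}
\begin{proof}
Let $x,y$ be homogeneous with $l=a-1-|x|-|y|\geq0$. Then
$$\theta\big(\pi(x)\pi(y)\big)=\int_Me_1*x*y*h^{*l}.$$
The class $x*y*h^{*l}$ has degree at most $a-1<n$, so its integral is zero.
As $h*e_0=0$, we obtain
\begin{equation}\label{orth}
\theta\big(\pi(x)\pi(y)\big)=
\begin{cases}
0,&|x|+|y|\leq a-2,\\
-(e_0*x,y),&|x|+|y|=a-1.
\end{cases}
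\end{equation}
The first line shows that $M_jF_i=0$ for $j\geq i+2$.

Let $i<a$ and $x\in\HH^i$. Write $e_0*x=z'+z''$, with $z'=p(x)$ and
$z''\in\HH^{i+N}$. The part of degree $i+1$ of the equation
$h*(z'+z'')=0$ is $hz'+Az''=0$. By the second line of \eqref{orth},
$$M_{i+1}\pi(x)=-\sum_\alpha\pi(m_\alpha)(z'',m^\alpha)
=-\pi(Az'')=\pi(hz')=\pi(p(x)).$$
Thus $M_{i+1}$ preserves $F_i$ and kills $F_{i-1}$. Lemma \ref{zero}(2)
gives $p^2=\alpha_ip$, so $M_{i+1}^2=\alpha_iM_{i+1}$ on $F_i$.

For any $i\leq a$ and $v\in F_i$ we have $v=\sum_{j\leq i+1}M_jv$. Also
$M_jv\in F_{i-1}$ for $j<i$. Hence
$$Ev\equiv iM_iv+(i+1)M_{i+1}v\equiv iv+M_{i+1}v\pmod{F_{i-1}}.$$
All the assertions follow.
\end{proof}

We identify an element of $V$ with the operator of multiplication by it. The
remaining ingredient is the following statement, whose proof is postponed to
Section 5.

\begin{prop}\label{tech}
If $x,y\in\HH$ are homogeneous and $|x|+|y|\leq N-a$, then
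$$[\pi(x),[\pi(y),E]]=0.$$
\end{prop}

\begin{cor}\label{single}
If $y$ is homogeneous and $2|y|\leq N-a$, then $\pi(y)-c$ is nilpotent for
some $c\in\C$.
\end{cor}
\begin{proof}
Let $V=\bigoplus_cV_c$ be the decomposition into generalized eigenspaces of
$\pi(y)$. The commutator with $\pi(y)$ is invertible on
${\rm Hom}(V_c,V_{c'})$ for $c\neq c'$. By Proposition \ref{tech}, $E$
therefore preserves every $V_c$.

The projection onto $V_c$ is multiplication by an idempotent $\epsilon$ of
$V$. It commutes with $E$, so it preserves $F_0$ by Proposition
\ref{spectrum}. Then $\epsilon=\epsilon\cdot1\in\C\cdot1$, and $\epsilon$
is $0$ or $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{barth}}]
Odd degrees are covered by Lemma \ref{odd}. Let $j=2d<2N-n$ with $d\geq1$.
This inequality says that $2d\leq N-a$, so \eqref{range} holds.

Let $y\in\HH^d$. The algebra $V$ has no non-zero nilpotents, so Corollary
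\ref{single} gives $\pi(y)=c$. Since $d<N$ we have $\pi(h^d)=1$. Thus
$h^d\neq0$, and
$$y-ch^d\in Z\cap\HH^d.$$
If $d\neq n/2$, this space is zero by Lemma \ref{zero}(1). If $d=n/2$, then
$n<2N-n$, so $a=0$ and $Z=0$. In both cases $y=ch^d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{hartshorne}}]
The hypothesis says that $N\geq2a$. Odd cohomology vanishes by Lemma
\ref{odd}. If $a\leq1$, then (1) follows from Theorem \ref{barth} and
Poincar\'e duality. Assume $a\geq2$, so that \eqref{range} holds.

Let $c\in[0,1)$ be the eigenvalue of $E$ on $F_0$. By Theorem \ref{barth},
$F_i=F_0$ for $i\leq a/2$. By Proposition \ref{spectrum}, $c$ is a simple
eigenvalue, and all other eigenvalues exceed $a/2$. The symmetry
\eqref{dual} now shows that the spectrum consists of $c$ and $a-c$, both
simple. Thus $\dim V=2$, and for $0\leq j<N$,
\begin{equation}\label{jump}
\dim F_j=\begin{cases}1,&j<\lfloor a-c\rfloor,\\ 2,&j\geq\lfloor a-c\rfloor.
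\end{cases}
\end{equation}
By Lemma \ref{zero}(1), $\dim\HH^j=\dim F_j$ for $j<N$, except possibly for
$j=n/2$.

Suppose $Z=0$. Then $c=0$ and there is no exception. Since $n/2<N$,
\eqref{jump} and Poincar\'e duality give the Betti numbers in (2). In
particular $\dim\HH^a=2$. Theorem \ref{barth} then forces $2a>N-a$, that is,
$N\leq3a-1$.

Suppose $Z\neq0$. Lemma \ref{zero}(2), applied to $z=e_0$, gives
$p(1)=\alpha_0$. Hence $c=\alpha_0\in(0,1)$, and the jump in \eqref{jump}
occurs at $e=a-1$. For $0\leq j<N$ let $Z_j$ be the part of $Z$ of degree
$j$ modulo $N$. We determine these spaces.

If $j\geq a$, then $\HH^{j+N}=0$, so $Z_j=Z\cap\HH^j$. This is zero unless
$j=n/2$. If $j<a$, then $Z_j=e_0*\HH^j$ by Lemma \ref{zero}(2), because
$\alpha_j\neq0$. So $Z_0=\C e_0$. For $0<j<e$ we have $\HH^j=\C h^j$, and
hence $Z_j=0$. The eigenvalue $a-c$ on $F_e/F_{e-1}$ is not an integer, so
$p\neq0$ on $\HH^e$ by Proposition \ref{spectrum}. Thus $Z_e\neq0$.

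Choose $0\neq z\in Z_e$. By semisimplicity, $z*z$ is a non-zero element of
$Z_{2e}$. Since $a\leq2e<N$, this forces $2e=n/2$. Therefore $n=4e$ and
$N=n+1-a=3e$. The inequality $N\geq2a$ gives $e\geq2$. Now $z^{*3}$ is a
non-zero element of $Z_0=\C e_0$, so $z$ is a unit of $Z$ and
$\dim Z_{2e}=1$. Hence $\dim\HH^{2e}=\dim F_{2e}+1=3$. Together with
\eqref{jump}, this proves (3).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{gap}}]
We saw in Section 2 that $a\geq0$. The inequality $4N\leq3n+2$ is equivalent
to $N\leq3a-1$, and we must prove it when $a\geq2$. It is clear if $N<2a$.
Otherwise we are in case (2) or (3) of Theorem \ref{hartshorne}. It is part
of the statement of (2), and in (3) we have $N=3a-3$.
\end{proof}

\section{Subcritical Polarizations}

In this section $h$ is invertible in $(\HH,*)$, so $e_0=0$ and (S) holds.

\begin{proof}[\textbf{Proof of Theorem \ref{scroll}}]
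By Proposition \ref{spectrum}, $E$ acts on $F_i/F_{i-1}$ as the scalar $i$.
So $E$ is diagonalizable and $E1=0$. Its eigenspaces $V_0,\dots,V_a$ satisfy
$F_j=V_0\oplus\dots\oplus V_j$.

We claim that the algebra $V$ is generated by elements $\pi(x)$ with
$2|x|\leq N-a$. If $N\geq3(n+1)/4$, then $2a\leq N-a$, and the claim follows
from $V=F_a$. Under the other hypothesis, such classes $x$ generate $\HH$
under the cup product. The claim again follows from $V=F_a$, because $\pi$
is multiplicative in total degrees less than $N$.

Let $v$ be one of these generators. By Proposition \ref{tech}, $[E,v]$
commutes with all the generators. It is therefore multiplication by the
element $[E,v]1=Ev$. This property of $v$ passes to sums and products, so it
holds for all $v\in V$. In other words, $E$ is a derivation, and
$V=\bigoplus_iV_i$ is a graded algebra with $V_0=\C$.

Let $R=\HH[q]$ be the quantum cohomology over $\C[q]$, graded by $|q|=N$.
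Define a homomorphism of graded algebras $R\to V[t]$ by
$$xq^l\longmapsto\pi(x)\,u^l\,t^{|x|+lN}.$$
It is injective, since $e_1=1$. It sends $h$ to $t$. Its image in degree $j$
is $F_jt^j$ for $j<N$, and hence $Vt^j$ for all $j\geq a$. So the image is
the polynomial ring $B[t]$ over $B=\bigoplus_iV_it^i$.

Write $u=\sum_iu_i$ with $u_i\in V_i$. Then $u_0\neq0$, since $u$ is a unit.
The image of $q$ is
$$ut^N=\sum_{i=0}^a(u_it^i)\,t^{N-i},$$
which is $u_0$ times a monic polynomial of degree $N$ over $B$. As
$R/(q)=\HH$ with its cup product, we obtain the stated presentation. Finally
$a<N$, so $B$ embeds in $\HH$ and maps isomorphically onto $\HH/(h)$.
\end{proof}

A \emph{polarization} consists of a closed K\"ahler manifold $(M,\omega)$,
with $[\omega]$ integral and primitive, and a smooth complex hypersurface
$\Sigma$ dual to a positive multiple of $[\omega]$. It is \emph{subcritical}
if the Stein manifold $W=M\setminus\Sigma$ has a plurisubharmonic Morse
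function without critical points of index $n$, which agrees outside a compact
set with the potential defined by $\Sigma$ \cite{BC}. Let $D<n$ be the
largest degree with $H^D(W;\Q)\neq0$. The input from symplectic field theory
is the following.

\begin{thm}[{\cite[Section 4]{He}}]\label{he}
Let $(M,\Sigma)$ be a subcritical polarization with $n\geq3$ and $c_1(W)=0$.
Then $\Sigma$ is dual to $[\omega]$. Moreover there is a class
$\gamma\in H_D(W;\Q)$ for which the genus-$0$ two point invariant of $M$,
with constraints $\gamma$ and a point and summed over the classes of area
$1$, is non-zero.
\end{thm}

\begin{prop}\label{translate}
In this situation $M$ is monotone, $h=[\omega]$, and $a=D/2$. The class $h$
is invertible in quantum cohomology, and
$$H^*(W;\Q)\cong H^*(M;\Q)/(h).$$
\end{prop}
\begin{proof}
Since $c_1(W)=0$, the class $c_1(M)$ is an integer multiple $r[\omega]$ of
the class of $\Sigma$. The dimension formula for the non-zero invariant in
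Theorem \ref{he} gives $r=n+1-D/2>0$. There is a sphere of area $1$, so
$N=r$.

Let $g\in\HH^{N-1}$ be Poincar\'e dual to $\gamma$. Then $hg=0$, because
$\gamma$ is disjoint from $\Sigma$. Hence $h*g=Ag$. This class lies in
$\HH^0$, and it is non-zero by Theorem \ref{he} and the divisor axiom. So
$h$ is invertible.

For the last assertion we use the exact sequence
$$H^{j-2}(\Sigma)\to H^j(M)\to H^j(W)\to H^{j-1}(\Sigma)\to H^{j+1}(M).$$
For $j\leq n-1$, the Lefschetz hyperplane theorem identifies the two outer
maps with multiplication by $h$ on $H^*(M)$. The last map is then injective
by the hard Lefschetz theorem. For $j\geq n$ we have $H^j(W)=0$. We also
have $H^j(M)=hH^{j-2}(M)$: for $j=n$ this follows from the sequence, and for
$j>n$ from hard Lefschetz.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{polarization}}]
By Proposition \ref{translate}, $2N-n=n-D+2\geq3$. Part (1) now follows from
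Theorem \ref{scroll}, with $B\cong H^{\even}(W;\C)$ and $N-1=n-D/2$.

The vanishing in part (2) follows from Theorem \ref{barth}. If $2D\leq n+1$,
then $D\leq n-D+1$, so $D=0$. Then $M$ is a Fano manifold of index $n+1$.
By \cite{KO} it is $\CP^n$, and $\Sigma$ is a hyperplane.

Suppose that $2D\geq n+2$ and $3D\leq2(n+1)$. Then $a\geq2$ and $N\geq2a$.
As $h$ is invertible, we are in case (2) of Theorem \ref{hartshorne}. By
hard Lefschetz, $H^*(M;\Q)/(h)$ then has rank one in degrees $0$ and $2a=D$,
and is zero in all other degrees.
\end{proof}

\section{Proof of Proposition \ref{tech}}

We return to the assumptions of Section 3. The plan is to transport Lemma
\ref{lines} to $V\otimes V$ and differentiate it. Define a linear map
$$\Pi\colon\HH\otimes\HH\to(V\otimes V)[s,t],\qquad
\Pi(v\otimes w)=s^{|v|}t^{|w|}\,\pi(v)\otimes\pi(w)$$
on homogeneous $v$ and $w$. Identify $v\otimes w\in V\otimes V$ with the
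operator $z\mapsto v\,\theta(wz)$. This is an isomorphism onto
${\rm End}(V)$ by Lemma \ref{casimir}. Under it, multiplication by
$v\otimes1-1\otimes v$ becomes the commutator with $v$. We have
$\Pi(m)=\sum_js^jt^{a-j}M_j$, so
\begin{equation}\label{jet}
\Pi(m)\big|_{s=t=1}=\id,\qquad \partial_s\Pi(m)\big|_{s=t=1}=E.
\end{equation}

Let $x,y$ be homogeneous with $a+|x|+|y|\leq N$. Put
$$Q(s,t)=\Pi(\delta_x)\,\Pi(\delta_y)\,\Pi(m)-(s-t)^2\,\Pi(m_{x,y}),$$
and note that $\Pi(\delta_h)=s-t$. If $\Pi$ were multiplicative, $Q$ would
vanish by Lemma \ref{lines}. We show that it does vanish.

Let $v_1,\dots,v_l$ be homogeneous classes of total degree $\delta\leq N$.
Their quantum product equals their cup product if $\delta<N$. If $\delta=N$,
the two differ by a scalar. So
$$\pi(v_1)\cdots\pi(v_l)-\pi(v_1\cdots v_l)$$
is zero for $\delta<N$, and is a multiple of $u$ for $\delta=N$.

Expand both sides of Lemma \ref{lines} as sums of pure tensors. Each has
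total degree $a+|x|+|y|\leq N$. So $\Pi$ can fail to be multiplicative only
on terms of bidegree $(N,0)$ or $(0,N)$, and
$$Q(s,t)=c_0\,s^N\,u\otimes1+c_1\,t^N\,1\otimes u$$
for some constants $c_0$ and $c_1$. The tensors $m$ and $m_{x,y}$ are
symmetric, while $\delta_x$ and $\delta_y$ are antisymmetric. Hence $Q$ is
unchanged when we exchange the two tensor factors and the two variables.
This gives $c_0=c_1$.

By \eqref{jet}, $Q(1,1)=[\pi(x),[\pi(y),\id]]=0$. Thus
$c_0(u\otimes1+1\otimes u)=0$. Applying the multiplication map
$V\otimes V\to V$ gives $2c_0u=0$. Since $u$ is a unit, $c_0=0$, and so
$Q=0$.

Now differentiate $Q$ with respect to $s$ at $s=t=1$. The term with the
factor $(s-t)^2$ contributes nothing. When the derivative falls on
$\Pi(\delta_x)$, the result is a multiple of $\pi(x)[\pi(y),\id]$, which is
zero. The same holds for $\Pi(\delta_y)$. By \eqref{jet}, what remains is
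$$[\pi(x),[\pi(y),E]]=0.\eqno{\qed}$$

\section{Examples}

Compact Hermitian symmetric spaces have semisimple quantum cohomology. For
the irreducible ones this is proved in \cite{CMP}, and products follow by
the K\"unneth formula. In the table, $j_0$ is the first degree in which the
Betti numbers differ from those of $\CP^n$.

\medskip
\begin{center}
\begin{tabular}{l|c|c|c|c}
$M$ & $n$ & $N$ & $2N-n$ & $j_0$\\ \hline
$\CP^m\times\CP^m$ & $2m$ & $m+1$ & $2$ & $2$\\
quadric $Q^{2m}$, $m\geq2$ & $2m$ & $2m$ & $2m$ & $2m$\\
$\Gr(2,m)$, $m\geq4$ & $2m-4$ & $m$ & $4$ & $4$\\
spinor tenfold $S_{10}$ & $10$ & $8$ & $6$ & $6$\\
complex Cayley plane & $16$ & $12$ & $8$ & $8$
\end{tabular}
\end{center}
\medskip

So the range in Theorem \ref{barth} cannot be enlarged, whichever even value
$2N-n$ takes. Both $\Gr(2,5)$ and $S_{10}$ satisfy $4N=3n+2$, so Theorem
\ref{gap} is sharp. Some hypothesis on the quantum product is needed there,
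since a cubic hypersurface has $N=n-1$.

The proof of Theorem \ref{hartshorne} gives the spectrum of $E$ in the
exceptional cases. It is $\{0,2\}$ for $\Gr(2,5)$ and $\{0,3\}$ for $S_{10}$.
It is $\{\frac13,\frac83\}$ for $\Gr(2,6)$ and $\{\frac13,\frac{14}3\}$ for
the Cayley plane.

Finally, $\Gr(2,2l+1)$ with $l\geq2$ and $S_{10}$ have small duals, so their
hyperplane sections are subcritical polarizations \cite{BJ}. Their cohomology
rings are generated in degrees at most $4$ and $6$ respectively, and in each
case this number equals $2N-n$. The conclusion of Theorem \ref{scroll} fails
for them. Indeed, it would make the elements of $B$ of positive degree
nilpotent in quantum cohomology, which is semisimple. Thus the bound on the
generators in Theorem \ref{scroll} is optimal. For $\Gr(2,5)$ and $S_{10}$ we
have $(n,D)=(6,4)$ and $(10,6)$, so the inequality $2D\geq n+2$ in Theorem
\ref{polarization} is also attained.

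\end{document}
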